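\documentclass[12pt, a4paper]{scrartcl}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[all, cmtip]{xy}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Cu}{C_u^\ast(M)}
\newcommand{\Cpol}{C^\ast_{\mathrm{pol}}}
\newcommand{\HX}{H\!X}
\newcommand{\HR}{H\!R}
\newcommand{\Huf}{H^{\mathrm{uf}}}
\newcommand{\Hpol}{H^{\mathrm{pol}}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

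\title{A short proof of the continuity of\\ coarse and rough index pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of A.~Engel's theorem that polynomial growth and polynomial connectedness force coarse and rough cohomology to pair continuously with the $K$-theory of the uniform Roe algebra.

It uses a Banach algebra whose spectral invariance comes from a Neumann series, and a chain map defined by integration over Lipschitz simplices. The argument reaches one degree further than the original.
\end{abstract}

\tableofcontents

\section{Introduction}

By a construction of J.~Roe \cite{roe}, a coarse cohomology class of an open manifold defines a cyclic cocycle on an algebra of finite propagation operators, and hence a functional on its algebraic $K$-theory. For geometric applications one needs this functional on the $K$-theory of the $C^\ast$-completion. A.~Engel \cite{engel} obtained such an extension to the uniform Roe algebra $\Cu$ under two polynomial hypotheses, both for coarse cohomology $\HX^\ast$ and for B.~Mavra's rough cohomology $\HR^\ast$. We will prove his theorem in the following form.

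\begin{thmA}
Suppose that the manifold $M$ has bounded geometry and polynomial volume growth and is polynomially $k$-connected. Let $q \le k+1$.

Then all classes in $\HX^q(M)$ and $\HR^q(M)$ pair continuously with $K_\ast(\Cu)$. More precisely, there is a dense Banach subalgebra $\cB \subset \Cu$, closed under holomorphic functional calculus, such that the cyclic cocycle of each of these classes is cohomologous to one that extends boundedly to $\cB$. This yields bilinear pairings
\[\HX^q(M) \times K_\ast(\Cu) \to \IC \quad\text{and}\quad \HR^q(M) \times K_\ast(\Cu) \to \IC\]
which extend the pairings with algebraic $K$-theory.
\end{thmA}

Here $M$ is \emph{polynomially $k$-connected} if, for some polynomial $P$ and all $0 \le i \le k$, each $L$-Lipschitz map $S^i \to M$ has a $P(L)$-Lipschitz null-homotopy. After a change of $P$ this gives a $P(L)$-Lipschitz extension to the disc. Theorem A of \cite{engel} is the range $q \le k$.

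Classes of top degree had been treated earlier by G.~Yu \cite{yu} under subexponential hypotheses. More recently, Ludewig--Thiang \cite{LT} and Martinian--Stoiber \cite{MS} extended the cocycles of polynomially controlled partitions and half-spaces to algebras of rapidly decaying, locally trace class operators. We keep the general plan of \cite{engel}, which goes back to Connes--Moscovici \cite{CM}: find a representative of polynomial growth and extend it to a smooth subalgebra.

The proof is summarized by the diagram
\[\xymatrix@C=3.5em{
K_\ast^\alg(\cA) \ar[r] \ar[d]_{\chi \circ \ch} & K_\ast(\cB) \ar[r]^-{\cong} \ar[d]^{\lambda T \chi} & K_\ast(\Cu)\\
\Huf_q(Y) \ar[r]^-{\lambda} & \IC &
}\]
in which $\cA$ consists of finite propagation operators, $Y \subset M$ is a discretization, $\chi$ is the rough character map, and $\lambda$ is the given cocycle.

The algebra $\cB$ is defined by conjugating operators with powers of Lipschitz weights. Flattening the weights gives equivalent algebra norms that decrease to the operator norm, so spectral invariance is immediate (Proposition~\ref{prop:smooth}). Continuity of $\chi$ then follows from the triangle inequality. This replaces the Fr\'echet algebra of quasilocal operators in \cite{engel}, the estimates for dominating functions of powers, and the decay estimates for integral kernels.

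The chain map $T$ shrinks all chains to a fixed size at polynomial cost, and is given by one integral formula (Proposition~\ref{prop:shrink}). This replaces the triangulation of $M$, the passage through two further homology theories, and the counting of barycentric subdivisions. Since $T$ acts on chains, coarse and rough classes are handled at once.

The same map also gives the homological comparison of \cite[Theorem B]{engel}, whose notation is recalled in Section~\ref{sec:B}.

\begin{thmB}
Under the hypotheses of Theorem A, let $Y$ be the vertex set of a triangulation of $M$ of bounded geometry.

Then $H_q^\infty(M) \to \Huf_q(Y) \to \Hpol_q(Y)$ are topological isomorphisms for $q \le k$.
\end{thmB}

The devices we use have precedents. Conjugation by slowly varying weights is the method of Combes--Thomas \cite{CT}, and flattening weights to prove spectral invariance is familiar for matrix algebras, see Gr\"ochenig--Leinert \cite{GL}. For related uses of Lipschitz and coarse functions in Roe algebras see \cite{ST, braga}. Filling simplices inductively is the argument of \cite{roe, engel}, with counterparts for groups in \cite{JR, engel2}. The forms we integrate are those of Roe's character map \cite[Section 2.2]{roe}. Integration over geodesic simplices was used by Dupont \cite{dupont} to produce group cocycles, and by Piazza--Posthuma \cite{PP} to bound their growth.

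Only definitions are taken from \cite{engel}. The results we quote are the Sobolev embedding theorem, Stokes' theorem for Lipschitz functions, the density theorem in $K$-theory, and Connes' pairing. Each is stated where it is used.

\section{A smooth Banach subalgebra of the uniform Roe algebra}
\label{sec:algebra}

In this section we will construct $\cB$. Neither of the two polynomial hypotheses is needed for this.

\subsection{Finite propagation operators}

Let $M$ be a connected Riemannian manifold of bounded geometry. Operators act on $L^2(E)$ for a fixed Hermitian bundle $E \to M$ of bounded geometry. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\tr}$ for the trace norm. Balls are closed.

Fix a uniformly discrete subset $Y \subset M$ with $B_a(Y) = M$ for some $a > 0$, and a Borel partition $(V_y)_{y \in Y}$ of $M$ with $V_y \subset B_a(y)$. By bounded geometry the numbers
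\[K_R := \sup_{x \in M} \#(Y \cap B_R(x))\]
are finite, and they grow polynomially in $R$ if $M$ has polynomial volume growth. Let $P_y$ be multiplication by the characteristic function of $V_y$, and put $A_{xy} := P_x A P_y$. An operator $A$ has finite propagation if there is an $R$ with $A_{xy} = 0$ for $d(x,y) > R$. In this case the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:schur}
\|A\| \le K_R \sup_{x,y} \|A_{xy}\|.
\end{equation}

The uniform Roe algebra $\Cu$ is the norm closure of the finite propagation operators $A$ which are uniformly locally compact \cite{spakula}. The latter means that for each $\delta > 0$ there is an $n$ such that every $AP_y$ and every $P_yA$ is within $\delta$ of an operator of rank at most $n$.

\begin{defn}
Let $\cA$ be the algebra of finite propagation operators $A$ with $\sup_y \|AP_y\|_{\tr} < \infty$.
\end{defn}

The algebraic pairings of \cite{engel} are defined on the finite propagation smoothing operators, where smoothing means bounded from $H^{-s}$ to $H^s$ for all $s$. Working with $\cA$ includes this case.

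\begin{lem}\label{lem:dense}
$\cA$ is a dense subalgebra of $\Cu$ and contains all smoothing operators of finite propagation.
\end{lem}

\begin{proof}
For $A \in \cA$, the operator $P_xA$ is a sum of boundedly many blocks $A_{xy}$, so its trace norm is also bounded uniformly. An operator of trace norm $C$ is within $C/n$ of one of rank at most $n$. Hence $\cA \subset \Cu$.

Conversely, suppose that $A_{xy} = 0$ for $d(x,y) > R$, and that $\|AP_y - F_y\| \le \delta$ for operators $F_y$ of bounded rank. The operator with blocks $P_x F_y P_y$ for $d(x,y) \le R$, and zero otherwise, belongs to $\cA$. It is within $K_R \delta$ of $A$ by \eqref{eq:schur}. This proves density.

For an integer $s > \dim(M)/2$, the space $H^s(E)$ embeds continuously into the bounded continuous sections \cite[Theorem 2.21]{aubin}. An orthonormal basis $(e_n)$ of $H^s(E)$ therefore satisfies $\sum_n |e_n(p)|^2 \le C$ for all $p \in M$. So if $\iota \colon H^s \to L^2$ is the inclusion, the Hilbert--Schmidt norm of $P_x \iota$ is at most $(C \vol V_x)^{1/2}$. A smoothing operator factors as $A = \iota A' \iota^\ast$ with $A' \colon H^{-s} \to H^s$, whence
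\begin{equation}\label{eq:sobolev}
\|A_{xy}\|_{\tr} \le C' \|A\|_{H^{-s} \to H^s}.
\end{equation}
With finite propagation this gives $A \in \cA$.
\end{proof}

\subsection{Weighted norms}

Fix an integer $N \ge 1$. A \emph{weight} is a bounded function $f \colon Y \to [1,\infty)$, acting as the invertible operator $\sum_y f(y) P_y$.

\begin{defn}
For $0 < \varepsilon \le 1$ let
\[\nu_\varepsilon(A) := \max\Big\{ \sup_f \|f^N A f^{-N}\|,\ \ \varepsilon \sup_y \|AP_y\|_{\tr} \Big\},\]
where $f$ runs over the $\varepsilon$-Lipschitz weights. We write $\nu := \nu_1$.
\end{defn}

Taking $f = 1$ shows $\|A\| \le \nu_\varepsilon(A)$. Each $\nu_\varepsilon$ is submultiplicative, because conjugation is multiplicative and $\|ABP_y\|_{\tr} \le \|A\| \|BP_y\|_{\tr}$. For given $x,y \in Y$, the weight $f = 1 + \min\{d(\cdot,y), d(x,y)\}$ shows
\begin{equation}\label{eq:decay}
(1 + d(x,y))^N \|A_{xy}\| \le \nu(A).
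\end{equation}

\begin{lem}\label{lem:norms}
We have $\nu_\varepsilon \le \nu \le \varepsilon^{-N} \nu_\varepsilon$. For $A \in \cA$ these norms are finite, and $\nu_\varepsilon(A) \to \|A\|$ as $\varepsilon \to 0$.
\end{lem}

\begin{proof}
The first inequality is clear. If $f$ is a $1$-Lipschitz weight, then $h := 1 - \varepsilon + \varepsilon f$ is an $\varepsilon$-Lipschitz weight with $\varepsilon f \le h \le f$. So $\|f^N A f^{-N}\| \le \varepsilon^{-N} \|h^N A h^{-N}\|$, which gives the second inequality.

Let $A \in \cA$ satisfy $A_{xy} = 0$ for $d(x,y) > R$, and let $f$ be an $\varepsilon$-Lipschitz weight. The blocks of $f^N A f^{-N} - A$ are $\big( (f(x)/f(y))^N - 1 \big) A_{xy}$. Since $f \ge 1$, we have $(1+\varepsilon R)^{-1} \le f(x)/f(y) \le 1 + \varepsilon R$ for $d(x,y) \le R$. By \eqref{eq:schur},
\[\|f^N A f^{-N} - A\| \le K_R \big( (1+\varepsilon R)^N - 1 \big) \|A\|.\]
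This tends to $0$ with $\varepsilon$, and so does the trace term in $\nu_\varepsilon(A)$.
\end{proof}

The norm $\nu$ dominates the operator norm and is lower semicontinuous with respect to it. Hence the operators with $\nu(A) < \infty$ form a Banach algebra. We define $\cB = \cB_N$ to be the closure of $\cA$ in it, so that $\cA \subset \cB \subset \Cu$.

Recall the density theorem of Karoubi and Swan (\cite[Theorem 1.3.1]{bost}, \cite[Theorem~1.1]{nica}): a continuous homomorphism of unital Banach algebras which has dense image and preserves spectra induces an isomorphism on $K$-theory.

\begin{prop}\label{prop:smooth}
$\cB$ is closed under holomorphic functional calculus in $\Cu$, and $K_\ast(\cB) \to K_\ast(\Cu)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $B \in \cB$ with $\|B\| < 1$. Choose $A \in \cA$ with $\|A\| + \nu(B-A) < 1$. By Lemma~\ref{lem:norms} we have, for small $\varepsilon$,
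\[\nu_\varepsilon(B) \le \nu_\varepsilon(A) + \nu(B-A) < 1.\]
As $\nu_\varepsilon$ is submultiplicative and equivalent to $\nu$, the series $\sum_{n \ge 1} B^n$ converges in $\cB$. Thus $1-B$ is invertible in the unitization $\cB^+$.

Now let $u \in \cB^+$ be invertible in $\Cu^+$. Approximate $u^{-1}$ by an element $v \in \cB^+$ with the same scalar part, so closely that $1-uv$ and $1-vu$ have operator norm less than $1$. Then $uv$ and $vu$ are invertible in $\cB^+$, and hence so is $u$. The inclusion $\cB^+ \to \Cu^+$ therefore preserves spectra, and both claims follow.
\end{proof}

\section{Mapping operators to uniformly finite chains}

From now on $M$ has polynomial volume growth. In this section we will construct the chain map $T$ and estimate the rough character map.

\subsection{Polynomial norms on chains}

For $\bar y = (y_0, \ldots, y_j) \in Y^{j+1}$ put $|\bar y| := \max_{i,l} d(y_i,y_l)$, and let $\partial_i \bar y$ be the tuple with $y_i$ omitted. A \emph{uniformly finite $j$-chain} \cite{BW} is a formal sum $c = \sum c(\bar y) \bar y$ with bounded complex coefficients, supported in $\{|\bar y| \le R\}$ for some $R$. We then say that $c$ has \emph{size} at most $R$. These chains form a complex $C_\ast$ with boundary $\partial = \sum_i (-1)^i \partial_i$, with $C_{-1} = 0$, and with homology $\Huf_\ast(Y)$. We use the norms
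\[\|c\|_n := \sup_{\bar y}\, (1 + |\bar y|)^n |c(\bar y)|, \qquad n \in \IN_0.\]

\begin{defn}
An assignment of a finite chain $S\bar y \in C_j$ to each $\bar y \in Y^{i+1}$ is \emph{tame} if there is a polynomial $p$ such that the coefficients of $S \bar y$ are bounded by $p(|\bar y|)$ and all vertices occurring in $S\bar y$ lie within $p(|\bar y|)$ of $y_0$.
\end{defn}

For example, $\partial$ is tame. Control polynomials may be taken to have non-negative coefficients.

\begin{lem}\label{lem:tame}
A tame $S$ defines a linear map $C_i \to C_j$ by $Sc := \sum c(\bar y) S\bar y$. It sends chains of size at most $R$ to chains of size at most $2p(R)$, and for every $n$ there are $N$ and $C$ with $\|Sc\|_n \le C \|c\|_N$.
\end{lem}

\begin{proof}
Fix $\bar z$ and $R \in \IN_0$, and consider the tuples $\bar y$ with $R \le |\bar y| < R+1$ for which $\bar z$ occurs in $S\bar y$. Their first vertex lies within $p(R+1)$ of $z_0$, so there are at most $K_{p(R+1)} K_{R+1}^i$ of them. If there is one, then $|\bar z| \le 2p(R+1)$. Hence
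\[(1+|\bar z|)^n |Sc(\bar z)| \le \sum_{R \ge 0} K_{p(R+1)} K_{R+1}^i \, \big(1 + 2p(R+1)\big)^n \, p(R+1) \, \frac{\|c\|_N}{(1+R)^{N}},\]
and the series converges for large $N$. The statement about size is clear.
\end{proof}

Only finitely many tuples of $c$ contribute to each coefficient of $Sc$. So identities between composites of tame maps can be checked on single tuples.

\subsection{Shrinking chains}

We need Stokes' theorem for Lipschitz functions $f_1, \ldots, f_j$ on the standard simplex \cite[Section 4.1]{federer}:
\begin{equation}\label{eq:stokes}
\int_{\Delta^j} df_1 \wedge \cdots \wedge df_j = \sum_{i=0}^j (-1)^i \int_{\partial_i \Delta^j} f_1 \, df_2 \wedge \cdots \wedge df_j.
\end{equation}
The differentials exist almost everywhere on the simplex and on each face, and integration over a point is evaluation.

\begin{prop}\label{prop:shrink}
Let $M$ be polynomially $k$-connected.

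Then there are $r > 0$ and tame maps $T \colon C_j \to C_j$ and $H \colon C_j \to C_{j+1}$ for $0 \le j \le k+1$, such that every chain $Tc$ has size at most $r$ and
\[\partial T = T \partial, \qquad 1 - T = \partial H + H \partial.\]
\end{prop}

\begin{proof}
\emph{Simplices.} For $j \le k+1$ and $\bar y \in Y^{j+1}$ we choose maps $\sigma_{\bar y} \colon \Delta^j \to M$ such that $\sigma_{(y)} = y$, the $i$-th face of $\sigma_{\bar y}$ is $\sigma_{\partial_i \bar y}$, and the Lipschitz constant of $\sigma_{\bar y}$ is bounded by a polynomial in $|\bar y|$. This is done by induction on $j$. The faces already chosen fit together to a map on $\partial \Delta^j$ with a Lipschitz bound of this kind. For $j = 1$ this is clear, and for $j \ge 2$ it holds because the path metric of $\partial \Delta^j$ is bi-Lipschitz to its Euclidean metric. Since $\Delta^j$ is bi-Lipschitz to a disc, polynomial $k$-connectedness provides the extension.

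\emph{The chain map.} Choose a partition of unity $(g_z)_{z \in Y}$ on $M$ with a common Lipschitz constant and with $g_z$ supported in $B_{r/2}(z)$. For instance, normalize the functions $\max\{0, 2a - d(\cdot,z)\}$ and take $r = 4a$. Writing $f_z := g_z \circ \sigma_{\bar y}$, define
\begin{equation}\label{eq:T}
T \bar y := \sum_{\bar z \in Y^{j+1}} \Big( \int_{\Delta^j} f_{z_0} \, df_{z_1} \wedge \cdots \wedge df_{z_j} \Big) \, \bar z.
\end{equation}
The coefficients are bounded by a constant times $\operatorname{Lip}(\sigma_{\bar y})^j$. Since $f_z \ge 0$, we have $df_z = 0$ almost everywhere on $\{f_z = 0\}$. So $\bar z$ occurs in $T\bar y$ only if $g_{z_0}, \ldots, g_{z_j}$ are all positive at some point of the image of $\sigma_{\bar y}$. It follows that $T$ is tame and that $T \bar y$ has size at most $r$.

The coefficient of $(z_1, \ldots, z_j)$ in $\partial T \bar y$ is obtained by inserting a vertex $z$ in position $i$, with sign $(-1)^i$, and summing over $z$ and $i$. The terms with $i \ge 1$ vanish because $\sum_z df_z = 0$. Because $\sum_z f_z = 1$, the term with $i = 0$ is the left side of \eqref{eq:stokes} for the functions $f_{z_1}, \ldots, f_{z_j}$. The right side is the corresponding coefficient of $T \partial \bar y$. Hence $\partial T = T \partial$.

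\emph{The homotopy.} For a finite chain $w$, let $y \ast w$ be obtained by putting $y$ in front of every tuple. Then $\partial(y \ast w) = w$ if $w$ is a cycle of positive degree, or a $0$-chain whose coefficients sum to zero. Starting with $H = 0$ in degree $-1$, define
\[H \bar y := y_0 \ast w, \qquad w := \bar y - T \bar y - H \partial \bar y.\]
In degree $0$ the coefficients of $w$ sum to $1 - \sum_z g_z(y_0) = 0$. In positive degree, induction gives $\partial w = (1 - T - \partial H)\partial \bar y = H \partial \partial \bar y = 0$. So $\partial H \bar y = w$, which is the required identity. The formula also shows inductively that $H$ is tame.
\end{proof}

\subsection{The rough character map}

For $A_0, \ldots, A_j \in \cA$ put
\[\chi_0(A_0 \otimes \cdots \otimes A_j)(\bar y) := \tr(A_0 P_{y_0} A_1 P_{y_1} \cdots A_j P_{y_j}).\]
The rough character of \cite{engel} is $\chi := \operatorname{Alt} \circ \chi_0$, where $\operatorname{Alt}$ is the signed average over all permutations of the entries of $\bar y$. Let $b$ be the Hochschild boundary.

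\begin{lem}\label{lem:chi}
$\chi$ is a chain map from Connes' cyclic complex of $\cA$ to $C_\ast$. For the norm $\nu$ with exponent $N$ it satisfies
\[\|\chi(A_0 \otimes \cdots \otimes A_j)\|_N \le \nu(A_0) \cdots \nu(A_j).\]
\end{lem}

\begin{proof}
The triangle inequality gives $1 + |\bar y| \le \prod_{i=1}^j (1 + d(y_{i-1},y_i))$. Therefore
\[(1+|\bar y|)^N \big| \tr(A_0 P_{y_0} \cdots A_j P_{y_j}) \big| \le \|A_0 P_{y_0}\|_{\tr} \prod_{i=1}^j (1 + d(y_{i-1},y_i))^N \|(A_i)_{y_{i-1} y_i}\|.\]
By \eqref{eq:decay} this proves the estimate for $\chi_0$, and hence for $\chi$. The chain has finite size because the $A_i$ have finite propagation.

Applying $\partial_i$ to $\chi_0(A_0 \otimes \cdots \otimes A_j)$ means summing over $y_i$, which deletes $P_{y_i}$. For $i < j$ this multiplies $A_i$ with $A_{i+1}$. For $i = j$ it produces $A_j A_0$, by cyclicity of the trace. Thus $\partial \chi_0 = \chi_0 b$, and since $\operatorname{Alt}$ commutes with $\partial$ we get $\partial \chi = \chi b$. Finally, permuting the $A_i$ cyclically permutes the $y_i$ cyclically, and so multiplies $\chi$ by $(-1)^j$.
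\end{proof}

\section{Index pairings}

In this section we will recall the algebraic pairings and deduce Theorem A.

\subsection{Coarse and rough cocycles}

\begin{defn}
A linear functional on $C_q$ is \emph{admissible} if, for every $R$, it is bounded with respect to $\|\cdot\|_0$ on the chains of size at most $R$.
\end{defn}

A coarse $q$-cochain \cite{roe} is a function $\phi$ on $Y^{q+1}$ whose support meets each set $\{|\bar y| \le R\}$ in a finite set. It defines the admissible functional $\lambda_\phi(c) := \sum \phi(\bar y) c(\bar y)$.

A rough $q$-cochain (\cite{mavra}, \cite[Section 4.2]{engel}) is represented by a sequence $\phi = (\phi_n)$ of coarse cochains with $\sup_n \sum_{|\bar y| \le R} |\phi_n(\bar y)| < \infty$ for all $R$. It is zero if the corresponding sums for the Ces\`aro means $\bar\phi_n = \frac1n(\phi_1 + \cdots + \phi_n)$ tend to $0$. For a fixed free ultrafilter $\omega$, it defines the admissible functional $\lambda_\phi(c) := \lim_\omega \sum \bar\phi_n(\bar y) c(\bar y)$.

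In both cases the coboundary is the Alexander--Spanier coboundary $\delta$, so that $\lambda_{\delta\phi} = \lambda_\phi \partial$. A class in $\HX^q(M)$ or $\HR^q(M)$ therefore gives an admissible functional $\lambda$ with $\lambda \partial = 0$, determined up to adding $\mu \partial$ with $\mu$ admissible. This is all we will use about the two theories. By Lemma~\ref{lem:chi}, $\lambda\chi$ is a cyclic cocycle on $\cA$; it is the cyclic cocycle of the class.

Recall Connes' pairing \cite[Chapter III.3]{connes}. A cyclic $q$-cocycle $\tau$ on an algebra is extended to the unitization by ignoring scalar parts, and to matrices by the trace. It is evaluated on idempotents $e$ for even $q$, and on invertibles $u$ for odd $q$, by
\[\tau(e, \ldots, e) \qquad\text{and}\qquad \tau(u^{-1}-1, u-1, \ldots, u^{-1}-1, u-1),\]
up to normalizing constants. This defines a natural bilinear pairing of cyclic cohomology with $K_\ast^\alg$, where $\ast \equiv q \bmod 2$; in the other parity we set it to zero. For a bounded cocycle on a Banach algebra, the pairing descends to topological $K$-theory. For $\tau = \lambda\chi$ it is the algebraic pairing $x \mapsto \lambda(\chi \ch x)$ that we have to extend.

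\subsection{Proof of Theorem A}

Take $T$, $H$ and $r$ from Proposition~\ref{prop:shrink}. By Lemma~\ref{lem:tame} there is an $N \ge 1$ with $\|Tc\|_0 \le C \|c\|_N$ in all degrees up to $k+1$. Let $\cB = \cB_N$.

Let $\mu$ be an admissible functional of degree $j \le k+1$. It is bounded on the chains of size at most $r$, and these contain the image of $T$. Hence $|\mu(Tc)| \le C_\mu \|c\|_N$, and Lemma~\ref{lem:chi} gives
\[|\mu T \chi(A_0 \otimes \cdots \otimes A_j)| \le C_\mu \, \nu(A_0) \cdots \nu(A_j).\]
So $\mu T \chi$ extends uniquely to a bounded cyclic cochain $\tau_\mu$ on $\cB$.

Now let $\lambda$ represent a coarse or rough class of degree $q \le k+1$. From $\lambda \partial = 0$ and $1 - T = \partial H + H \partial$ we obtain
\[\lambda T \chi = \lambda \chi - (\lambda H \chi) \, b \qquad \text{on } \cA.\]
Thus $\lambda T \chi$ is a cyclic cocycle cohomologous to $\lambda\chi$, and by continuity $\tau_\lambda$ is a cyclic cocycle on $\cB$. It pairs with $K_\ast(\cB)$, which is $K_\ast(\Cu)$ by Proposition~\ref{prop:smooth}. On classes coming from $K_\ast^\alg(\cA)$ this pairing agrees with that of $\lambda\chi$.

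Finally, $\tau_\lambda$ is linear in $\lambda$, and for admissible $\mu$ of degree $q-1$ we have $\tau_{\mu\partial} = \tau_\mu b$. So the pairing is bilinear and depends only on the cohomology class. \qed

\section{Final remarks}

Nothing in this section is needed for Theorem A.

\subsection{Polynomially decaying homology}
\label{sec:B}

Let $Y$ be the vertex set of a triangulation of bounded geometry that is bi-Lipschitz to $M$. The chains supported on tuples that lie in a common simplex form a subcomplex $C_\ast^\infty \subset C_\ast$. It is the ordered version of the simplicial $L^\infty$-complex, with homology $H_\ast^\infty(M)$. On it all the norms $\|\cdot\|_n$ are equivalent and complete. The completion $C_\ast^{\mathrm{pol}}$ of $C_\ast$ in these norms has homology $\Hpol_\ast(Y)$. The norms $\|\partial \cdot\|_n$, which are also used in \cite{engel}, do not change the topology because $\partial$ is tame.

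\begin{proof}[Proof of Theorem B]
In Proposition~\ref{prop:shrink}, take for $g_z$ the barycentric coordinates, and let $\sigma_{\bar y}$ be affine whenever $\bar y$ lies in a simplex. Barycentric coordinates that are positive at a common point belong to a common simplex, so $T$ maps into $C_\ast^\infty$. If $\bar y$ lies in a simplex, then $T\bar y$, and inductively $H\bar y$, involve only vertices of that simplex. So $H$ preserves $C_\ast^\infty$.

By Lemma~\ref{lem:tame} both maps are continuous and extend to $C_\ast^{\mathrm{pol}}$. The identity $1 - T = \partial H + H \partial$ then holds on all three complexes. Hence, for $q \le k$, the map $T$ induces continuous inverses of $H_q^\infty(M) \to \Huf_q(Y)$ and of $H_q^\infty(M) \to \Hpol_q(Y)$.
\end{proof}

\subsection{Independence of choices}

The pairing of Theorem A can be computed from any representative $\lambda' = \lambda + \mu\partial$ that is bounded in one of the norms $\|\cdot\|_n$. Indeed,
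\[\lambda' - \lambda T = (\lambda' H + \mu T) \partial,\]
and by Lemma~\ref{lem:tame} the functional in brackets is bounded in $\|\cdot\|_{N'}$ for some $N' \ge \max\{N,n\}$. So the two cyclic cocycles are cohomologous on $\cB_{N'}$. The algebras $\cB_N$ decrease as $N$ grows, because $f^\theta$ is a $1$-Lipschitz weight if $f$ is one and $0 < \theta \le 1$. In particular the pairing depends neither on $T$ nor on $N$.

\subsection{Other smooth subalgebras}

Proposition~\ref{prop:smooth} holds with the same proof for any subalgebra of $\cA$ and its closures in $\nu$ and in the operator norm. So Theorem A is unchanged if one defines the uniform Roe algebra as the closure of the finite propagation smoothing operators.

Our cocycles are also continuous on the Fr\'echet algebra $\Cpol$ of \cite{engel}. Its seminorms control the rapid decay of the dominating functions of $A \colon H^{-s} \to H^s$. Apply \eqref{eq:sobolev} to $\rho_x A \rho_y$, where the $\rho_y$ are cutoff functions with uniformly bounded derivatives, equal to $1$ on $V_y$ and supported in $B_{a+1}(y)$. This shows that the seminorms
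\[p_n(A) := \sup_{x,y}\, (1 + d(x,y))^n \|A_{xy}\|_{\tr}\]
are continuous on $\Cpol$. A $1$-Lipschitz weight satisfies $f(x)/f(y) \le 1 + d(x,y)$. So if $K_R = O(R^D)$, the Schur test gives $\nu \le C p_{N+D+2}$, and $\Cpol$ is continuously included in $\cB$. For $q \le k$, Theorem B shows that $\lambda T$ induces the only extension of $\lambda$ from $\Huf_q(Y)$ to $\Hpol_q(Y)$. The pairing constructed here is therefore the one of \cite{engel}.

\end{document}
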